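\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zf}{\textnormal{ZF}}
\newcommand{\zfc}{\textnormal{ZFC}}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\baire}{{^\omega \omega}}
\newcommand{\bairenodes}{{^{<\omega}\omega}}
\newcommand{\cantor}{{^{\omega}2}}

\title{Disjoint Borel Functions Without Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hathaway associated to each real $a$ a Baire class one function $f_a$,
and gave a general condition under which $a$ can be recovered from any
code for a function disjoint from $f_a$. For a Borel function with code
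$c$, the conclusion is $a \in \Delta^1_1(c)$. We give a short proof of
the general theorem, in which a countable union and K\"onig's lemma
replace the rank analysis and the hyperarithmetic computations. The
proof covers ill-founded $\omega$-models, which the Borel case requires
and for which the main lemma of the original proof can fail.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Two functions $f, g : \baire \to \baire$ are \emph{disjoint}, written
$f \cap g = \emptyset$, iff they agree at no point.
\end{definition}

\begin{definition}
Let $\Gamma$ be a pointclass and $\prec$ an ordering on $\baire$.
A family $\langle f_a : a \in \baire \rangle$ is an \emph{encoding for}
$(\Gamma, \prec)$ iff
$$f_a \cap g = \emptyset \ \Rightarrow\ a \prec c$$
holds for every $a \in \baire$, every $g : \baire \to \baire$ in
$\Gamma$, and every code $c$ for $g$.
\end{definition}

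The main theorem of Hathaway's paper \cite[Theorem 5.3]{H} says that a
certain family of Baire class one functions is an encoding for
$(\Gamma,\prec)$, provided there are enough $\omega$-models whose
Hechler extensions are correct about $\Gamma$. We reprove it, with the
same hypotheses and conclusion, as Theorem~\ref{main}.

The function $f_a$ reads its value from those entries of its argument
that lie in a set $A \subseteq \omega$ coding $a$. As in \cite{H}, we
make $f_a$ and $g$ agree at a real built generically over a model $M$
that omits $a$. We alternately decide a digit of the value of $g$ and
append a member of $A$ that gives $f_a$ the same digit. The whole
difficulty is to meet dense sets without appending unwanted members
of $A$.

In \cite{H} this is done with a transfinite hierarchy of reachable
nodes, a bound on its length, $\Delta^1_1$ definitions of its levels,
and a dichotomy proved by descent through the levels. We use none of
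these. Instead we make two observations.
\begin{itemize}
\item There are countably many infinite sets $X_n$ such that any set
which blocks the way into a given dense set includes some $X_n$. The
reason is that a countable union of countable sets is countable
(Lemma~\ref{blocking}). For transitive $M$, this already removes the
difficulty.
\item If $M$ is ill-founded, $A$ may block the way even so. In that
case the sets $X_n$ tell us which entries of the generic real to erase,
and K\"onig's lemma shows that this erasure works for all dense sets
(Lemma~\ref{mainlemma}).
\end{itemize}
The second observation also closes a gap: the Main Lemma of \cite{H} is
false for some of the models needed in the Borel case.

The definition of $f_a$ in \cite{H} leaves the set $A$ to be picked,
and we pick the usual one, the set of codes of initial segments of $a$.
For transitive models our proof works for every permitted choice of $A$
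(Remark~\ref{transitive}). For ill-founded models it uses this choice,
and we make no claim about the others.

The proof occupies Sections 3--5. Section 6 gives the counterexample to
the original lemma. Section 7 shows that, for the Borel and projective
applications, a change of forcing shortens the argument further.

\section{Related Results}

Rank analysis of Hechler forcing originates with Baumgartner and Dordal
\cite{BD}. The simplest earlier form of Hathaway's argument that we know
is that of Friedman and Hathaway \cite[Section 5]{FH}. It treats
transitive models only, and it still defines the reachability ranks,
proves that every node has one, and descends through them. In \cite{H2},
Hathaway records a quick perfect set argument, due to a referee, for a
different family of functions. That argument gives weaker bounds on $a$
and does not yield the theorem considered here.

Countability statements like Lemma~\ref{blocking} are familiar in the
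study of Hechler forcing. For instance, {\L}ab\k{e}dzki and Repick\'y
\cite[Theorem 6.2]{LR} show that a set which is meager in the dominating
topology includes $\{x : \operatorname{ran}(x) \cap Z = \emptyset\}$ for
only countably many $Z$ in a given almost disjoint family. What we offer
is a direct proof, modeled on the proof of the Cantor--Bendixson theorem
by condensation points.

Our use of K\"onig's lemma, which trades an obstruction outside $M$ for
one inside $M$, is borrowed from Kumabe--Slaman forcing \cite{SS}. See
Reimann and Slaman \cite{RS} for its use with dense sets, and Jananthan
and Simpson \cite[Section 3.1]{JS} for ill-founded $\omega$-models.
Erasing is the device that lets us use this idea inside a Hechler
extension, as the hypothesis of the theorem demands. The function $f_a$,
the notation for extensions, and the final alternating construction are
from \cite{H}.

\section{The Encoding Function}

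Fix a computable bijection $k \mapsto \sigma_k$ from $\omega$ onto
$\bairenodes$. Call numbers $j$ and $k$ \emph{comparable} iff one of
$\sigma_j, \sigma_k$ is an initial segment of the other. A \emph{chain}
is a set of pairwise comparable numbers. A chain codes at most one
sequence of length one, so its complement is infinite. For
$X \subseteq \omega$, let
$$C(X) := \{ k \in \omega : k \text{ is comparable with every member of } X \}.$$

\begin{definition}[{\cite[Definition 3.1]{H}}]
\label{encoding}
Given $a \in \baire$, put
$$A := \{ k \in \omega : \sigma_k \sqsubseteq a \},$$
and let $\eta : A \to \omega$ take each value infinitely often. To
obtain $f_a(x)$ from $x \in \baire$, delete the entries of $x$ that are
not in $A$ and apply $\eta$ to those that remain. If the result is
finite, pad it with zeros.
\end{definition}

The set $A$ is Turing equivalent to $a$, and each infinite subset of $A$
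computes $a$; this is the classical example of Dekker and Myhill
\cite{DM}. So $A$ meets the requirements of \cite{H}. Applying the
recipe for $f_a(x)$ to $x \restriction l$ gives continuous functions of
$x$ that converge pointwise to $f_a$ as $l \to \infty$. Hence $f_a$ is
Baire class one.

\begin{lemma}
\label{finite}
Let $M$ be an $\omega$-model of $\zf$ with $a \notin M$, and let
$X \in M$ be an infinite subset of $\omega$. Then $X \not\subseteq A$,
and $C(X) \cap A$ is finite.
\end{lemma}
\begin{proof}
Since $X$ does not compute $a$, there is some $j \in X \setminus A$.
As $\sigma_j$ is not an initial segment of $a$, only finitely many
members of $A$ are comparable with $j$.
\end{proof}

\section{Blocking}

\begin{definition}
Let $s, t \in \bairenodes$, $h : \bairenodes \to \omega$, and
$Z \subseteq \omega$. When $s \sqsupseteq t$, the \emph{new entries} of
$s$ are the $s(i)$ with $|t| \le i < |s|$. We write
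\begin{itemize}
\item $s \sqsupseteq_h t$ iff $s \sqsupseteq t$ and each new entry
satisfies $s(i) \ge h(s \restriction i)$;
\item $s \sqsupseteq^Z t$ iff $s \sqsupseteq t$ and no new entry is
in $Z$.
\end{itemize}
Given $S \subseteq \bairenodes$, we say that $Z$ \emph{blocks} $(t,S)$
iff no $s \in S$ satisfies $s \sqsupseteq^Z t$.
\end{definition}

\begin{lemma}[Blocking Lemma, $\zf$]
\label{blocking}
Suppose that for every $h$ there is an $s \in S$ with
$s \sqsupseteq_h t$. Then there are infinite sets
$X_0, X_1, \ldots \subseteq \omega$ such that every set which blocks
$(t,S)$ includes some $X_n$.
\end{lemma}
\begin{proof}
Assume the Axiom of Choice for now. Call a family of subsets of $\omega$
\emph{small} iff there are countably many infinite sets such that each
member of the family includes one of them. A countable union of small
families is small. For $s \sqsupseteq t$, let
$$\mc{B}_s := \{ Z \subseteq \omega :
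 Z \text{ blocks } (t,S) \text{ and } s \sqsupseteq^Z t \}.$$
We must show that $\mc{B}_t$ is small.

Given $s$, let $X := \{ k : \mc{B}_{s^\frown k} \text{ is small} \}$.
Each $Z \in \mc{B}_s$ either includes $X$, or omits some $k \in X$ and
so belongs to $\mc{B}_{s^\frown k}$. Thus if $X$ is infinite,
$\mc{B}_s$ is small. So whenever $\mc{B}_s$ is not small, we may let
$h(s)$ be the least number above all members of $X$. Let $h$ be $0$
elsewhere.

If $\mc{B}_t$ is not small, then by induction on length no $\mc{B}_s$
with $s \sqsupseteq_h t$ is small. But some such $s$ is in $S$, and then
$\mc{B}_s$ is empty, a contradiction.

Without Choice, run this argument in $L[S]$, where the hypothesis still
holds. The conclusion is a $\Pi^1_1$ statement about $S$ and
$\langle X_n : n \in \omega \rangle$, so it passes from $L[S]$ to $V$.
\end{proof}

We will use K\"onig's lemma in the following standard form.

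\begin{lemma}
\label{konig}
Let $M$ be an $\omega$-model of $\zf$. If a $\Pi^0_1$ statement with
real parameters in $M$ is true of some $Z \subseteq \omega$, then it is
true of some $Z \subseteq \omega$ in $M$.
\end{lemma}
\begin{proof}
The sets satisfying the statement are the branches of a binary tree in
$M$. This tree is infinite, so it has a branch in $M$.
\end{proof}

\section{Main Theorem}

\begin{definition}
The conditions of the Hechler poset $\mbb{H}$ are the pairs $(t,h)$ with
\emph{stem} $t \in \bairenodes$ and $h : \bairenodes \to \omega$. The
order is given by $(s,h') \le (t,h)$ iff $s \sqsupseteq_h t$ and
$h' \ge h$ pointwise.

Let $\vec{Y} = \langle Y_i : i \in \omega \rangle$ be a sequence of
subsets of $\omega$. An entry $s(i)$ of a sequence $s$ is \emph{erased}
iff $s(i) \in Y_i$. We write $(s,h') \le^Z_{\vec{Y}} (t,h)$ iff
$(s,h') \le (t,h)$ and every new entry of $s$ that lies in $Z$ is erased.
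\end{definition}

\begin{lemma}[Main Lemma]
\label{mainlemma}
Let $M$ be an $\omega$-model of $\zf$ with $a \notin M$. There is a
sequence $\vec{Y} \in M$, with each $Y_i \cap A$ finite, such that for
every dense $U \subseteq \mbb{H}^M$ in $M$,
$$(\forall p \in \mbb{H}^M)(\exists q \in U)\ q \le^A_{\vec{Y}} p.$$
\end{lemma}
\begin{proof}
We are done if $Y_i = \emptyset$ works, so suppose it fails for $U_0$
and $p_0 = (t_0,h_0)$. This means that $A$ blocks $(t_0,S_0)$, where
$S_0 \in M$ is the set of stems of conditions in $U_0$ below $p_0$. For
each $h$ in $M$, the condition $(t_0, \max(h_0,h))$ has an extension in
$U_0$. So Lemma~\ref{blocking} applies to $(t_0,S_0)$ inside $M$, and
gives a sequence $\langle X_n : n \in \omega \rangle \in M$. Put
$$Y_i := C(X_0) \cup \dots \cup C(X_i).$$
Each $Y_i \cap A$ is finite by Lemma~\ref{finite}.

Suppose this $\vec{Y}$ also fails, for $U$ and $p = (t,h)$. Let
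$S \in M$ be the set of stems of conditions in $U$ below $p$. Then the
following are true of $Z = A$:
\begin{itemize}
\item[1)] $Z$ is a chain;
\item[2)] $Z$ blocks $(t_0,S_0)$;
\item[3)] each $s \in S$ has $s(i) \in Z \setminus Y_i$ for some $i$
with $|t| \le i < |s|$.
\end{itemize}
By Lemma~\ref{konig}, they are true of some $Z \in M$. By 2), this $Z$
includes some $X_n$. By 1), $Z \subseteq C(X_n) \subseteq Y_i$ for all
$i \ge n$.

Since $\omega \setminus Z$ is infinite, there is a $t' \sqsupseteq_h t$
of length at least $n$ with no new entry in $Z$. Extend $(t',h)$ to a
condition in $U$, with stem $s \in S$. Then $s(i) \notin Z$ for
$|t| \le i < |t'|$, and $Z \setminus Y_i = \emptyset$ for $i \ge |t'|$.
This contradicts 3).
\end{proof}

\begin{theorem}[Main Theorem; {\cite[Theorem 5.3]{H}}]
\label{main}
Let $\Gamma$ be the pointclass given by a class of formulas, and let
$\prec$ be an ordering on $\baire$. Assume that for all reals
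$a \not\prec c$, some $\omega$-model $M$ of $\zf$ has these properties:
\begin{itemize}
\item[(a)] $c \in M$ and $a \notin M$;
\item[(b)] $M$ contains only countably many subsets of $\mbb{H}^M$,
as counted in $V$;
\item[(c)] each $\mbb{H}^M$-generic extension $N$ of $M$ that exists in
$V$ can compute which $\Gamma$ formulas about its reals are true in $V$.
\end{itemize}
If $g : \baire \to \baire$ is in $\Gamma$, $c$ is a code for $g$, and
$f_a \cap g = \emptyset$, then $a \prec c$.
\end{theorem}

We read (c) as it is used in \cite{H}: the computation is the same in
every $N$, so there is a name $\dot{g} \in M$ whose value in each $N$ is
the restriction of $g$ to the reals of $N$.

\begin{proof}
Suppose $a \not\prec c$. We will find a $y$ with $f_a(y) = g(y)$. Take
$M$ from the hypothesis and $\vec{Y}$ from Lemma~\ref{mainlemma}. Fix a
number $e \notin A$. Let $\dot{y} \in M$ name the real obtained from the
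union of the generic stems by changing each erased entry to $e$.

By (b), we can list the dense subsets of $\mbb{H}^M$ in $M$ as
$U_0, U_1, \ldots$, and every condition belongs to a generic filter. So
by (c), $\dot{g}(\dot{y})$ is forced to be a real. Hence the set
$D_n \in M$ of conditions that extend a member of $U_n$ and decide
$\dot{g}(\dot{y})(n)$ is dense.

Let $p_0$ be the trivial condition. Given $p_n$, use
Lemma~\ref{mainlemma} to find
$$(s,h) \le^A_{\vec{Y}} p_n \quad\text{with}\quad (s,h) \in D_n.$$
Let $m_n \in \omega$ be the value that $(s,h)$ forces for
$\dot{g}(\dot{y})(n)$. Since $\eta^{-1}(m_n)$ is an infinite subset of
$A$ and $Y_{|s|} \cap A$ is finite, there is a
$$k_n \in \eta^{-1}(m_n) \setminus Y_{|s|}
 \quad\text{with}\quad k_n \ge h(s).$$
Put $p_{n+1} := (s^\frown k_n, h)$.

The conditions $p_n$ generate a filter that is generic over $M$. Let $y$
be the resulting value of $\dot{y}$. The entries of $y$ that lie in $A$
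are exactly $k_0, k_1, \ldots$, in this order, because these were not
erased and all other entries from $A$ were. So $f_a(y)(n) = m_n$ for all
$n$. By the forcing theorem and (c), also $g(y)(n) = m_n$ for all $n$.
\end{proof}

\begin{remark}
\label{transitive}
If $M$ is transitive, then $Y_i = \emptyset$ always works in
Lemma~\ref{mainlemma}. Otherwise $A$ blocks $(t_0,S_0)$, and the
$\Pi^1_1$ conclusion of Lemma~\ref{blocking} passes from $M$ to $V$, so
some $X_n \in M$ is included in $A$. This uses only that $A$ has no
infinite subset in $M$. Thus for transitive models the proof needs
neither chains nor erasing, and it applies to every $A$ permitted
in \cite{H}.
\end{remark}

The applications follow as in \cite[Corollary 5.4]{H}. We state the
countability assumption (b) explicitly where it is needed. Here
$\mc{M}_n(c)$ is the canonical iterable inner model over $c$ with $n$
Woodin cardinals.

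\begin{cor}
\label{applications}
Let $g : \baire \to \baire$ be disjoint from $f_a$.
\begin{itemize}
\item If $g$ is $\Delta^1_1(c)$, then $a \in \Delta^1_1(c)$.
\item If $g$ is $\Delta^1_2(c)$ and $L[c]$ satisfies \textup{(b)}, then
$a \in L[c]$.
\item If $g$ is $\Delta^1_{3+n}(c)$, and $\mc{M}_{1+n}(c)$ exists and
satisfies \textup{(b)}, then $a \in \mc{M}_{1+n}(c)$.
\end{itemize}
\end{cor}
\begin{proof}
In each case, if the conclusion fails, it suffices to find one model
satisfying (a)--(c).

Suppose $a \notin \Delta^1_1(c)$. By Kreisel's basis theorem
\cite[Theorem III.7.2]{Sacks}, every nonempty $\Sigma^1_1(c)$ set has a
member $b$ with $a \notin \Delta^1_1(b,c)$. Applied to the set of codes
of countable $\omega$-models containing $c$, this gives such a model
that omits $a$. (Our proof uses only finitely many axioms of $\zf$ in
$M$, and models of these exist by reflection.) The relation
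$g(y)(n) = m$ has a Borel code computable from $c$, and $\omega$-models
evaluate this code correctly, so (c) holds.

For $L[c]$, property (c) is Shoenfield absoluteness. For
$\mc{M}_{1+n}(c)$ it is the fact, also used in \cite{H}, that extensions
of this model by a poset smaller than its least Woodin cardinal
uniformly compute $\Sigma^1_{3+n}$ truth about their reals; see
\cite[Section 4]{Steel}.
\end{proof}

\section{Necessity of Erasing}

Lemma 5.2 of \cite{H} asserts, in our notation, that $Y_i = \emptyset$
works for every $\omega$-model omitting $a$. It does not.

\begin{proposition}
Let $M$ be an $\omega$-model of $\zf$ containing a tree
$T \subseteq \bairenodes$ that has a branch in $V$ but none in $M$. Then
there are a real $a \notin M$ and a dense $U \subseteq \mbb{H}^M$ in $M$
such that the stem of every condition in $U$ has an entry in $A$.
\end{proposition}
\begin{proof}
For a finite or infinite sequence $u$ of numbers, let $u^*$ be the
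binary sequence $0^{u(0)} 1\, 0^{u(1)} 1 \cdots$. Let $b$ be a branch of
$T$ and put $a := b^*$. Then $a \notin M$, and $a$ belongs to the
compact set
$$K := \{ z \in \cantor : (\forall u \in \bairenodes)\,
 (u^* \sqsubseteq z \Rightarrow u \in T) \}.$$
Say that $s \in \bairenodes$ \emph{covers} $K$ iff each $z \in K$
extends some $\sigma_{s(i)}$. By Lemma~\ref{konig}, this is absolute
between $M$ and $V$. Let $U$ be the set of conditions in $\mbb{H}^M$
whose stems cover $K$. Since $a \in K$, each such stem has an entry
in $A$.

To see that $U$ is dense, work in $M$. There $T$ has no branch, so every
member of $K$ is eventually zero. List the eventually zero sequences as
$z_0, z_1, \ldots$. Given $(t,h)$, extend $t$ one entry at a time,
letting the $n$-th new entry be a code for an initial segment of $z_n$
that is as large as $h$ requires. By compactness, after finitely many
steps we have an $s \sqsupseteq_h t$ that covers $K$.
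\end{proof}

The step at fault in \cite{H} is the claim, in the first half of its
Lemma 4.4, that the function $h$ constructed there is $\Delta^1_1(S)$.
The Borel case cannot avoid these models: the set of indices of
computable trees with a branch is not $\Delta^1_1$, and every
$\omega$-model that omits it contains a tree $T$ as above. The version
of the lemma in \cite{FH}, for transitive models, is not affected.

\section{A Hechler Free Proof}

We used Hechler forcing because hypothesis (c) names it. If the poset
may be changed, Lemmas~\ref{blocking} and~\ref{mainlemma} can both be
dropped. The poset below is a form of Solovay's almost disjoint forcing,
and the density argument is that of Kumabe and Slaman \cite{SS, RS, JS}.

\begin{definition}
The conditions of $\mbb{K}$ are the pairs $(t,F)$, where
$t \in \bairenodes$ and $F$ is a finite set of chains. The order is
given by $(s,F') \le (t,F)$ iff $F' \supseteq F$ and
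$s \sqsupseteq^{\bigcup F} t$.
\end{definition}

\begin{proposition}
Theorem~\ref{main} holds with $\mbb{K}$ in place of $\mbb{H}$.
\end{proposition}
\begin{proof}
Repeat the construction with nothing erased. There are two steps to
check at a condition $(t,F) \in \mbb{K}^M$.

First, all but finitely many $k \in A$ can be appended to $t$. Indeed,
each infinite $Z \in F$ satisfies $Z \subseteq C(Z)$, so $Z \cap A$ is
finite by Lemma~\ref{finite}.

Second, each dense $U \in M$ can be met with no new entry in $A$.
Otherwise $A$ blocks $(t,S)$, where $S$ is the set of stems of
conditions in $U$ below $(t,F)$. By Lemma~\ref{konig}, some chain
$Z \in M$ blocks $(t,S)$. Then $(t, F \cup \{Z\})$ has no extension in
$U$, which is impossible.
\end{proof}

Like $\mbb{H}$, the poset $\mbb{K}$ has size continuum. The models used
for Corollary~\ref{applications} therefore satisfy (b) and (c) for
$\mbb{K}$ for the same reasons as before, and we obtain a second proof
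of that corollary.

\end{document}
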